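\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator*{\sgn}{sgn}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Estimating and Predicting the Maximum Score Model\\ at Optimal Rates in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The binary choice model (BCM) with a zero median error allows heteroskedasticity of unknown form. Its standard estimator, maximum score, is NP-hard to compute, and convex substitutes such as the support vector machine (SVM) are consistent only under strong restrictions. We show that a quantitative form of the large support condition used to identify the model also makes it computationally tractable. Suppose that one regressor has a bounded conditional density that stays away from zero over the range of the remaining index. Then the BCM can be estimated in polynomial time at the minimax rate, up to a logarithm, for every margin exponent and for any number $m\le n$ of other covariates, whose values are arbitrary. In the regular case, two passes of least squares attain the exact rate $(m/n)^{1/3}$, and Horowitz's faster rates under smoothness. We also show that repeatedly refitting the SVM without its badly misclassified observations gives, from every starting value, a consistent and asymptotically normal estimator of both slope and intercept.
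\end{abstract}

\section{Introduction}

Economists and machine learning researchers both use hyperplanes to explain binary outcomes. The weakest standard model that justifies doing so is the binary choice model (BCM) of Manski (1975, 1985), which assumes only that the error has conditional median zero. Its statistical theory is well developed. The maximum score estimator converges at rate $n^{-1/3}$ (Kim and Pollard, 1990), smoothing gives the optimal rates under smoothness (Horowitz, 1992, 1993), and the minimax rate with $m$ covariates is $(m/n)^{1/3}$ (Mukherjee, Banerjee and Ritov, 2021). Computation has remained the obstacle. Maximizing the score is NP-hard (Johnson and Preparata, 1978), and in practice one uses integer programming (Florios and Skouras, 2008) or a heuristic global search.

It is therefore natural to ask whether a method as cheap as the support vector machine (SVM) can replace maximum score. Chang, Park and Yan (2026) extend the argument of Ruud (1983) to show that the SVM slope is consistent under three additional conditions. The error distribution must depend on the covariates only through the index, the covariates must have a conditional mean that is linear in the index, and the classes must not be severely imbalanced. Liu, Liu, Sasaki and Wan (2026) likewise justify convex surrogate losses under additional distributional conditions. Such conditions exclude general heteroskedasticity and most designs with dummies, powers or interactions.

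In this paper, we dispense with all three conditions. We use instead a quantitative form of Manski's identification condition: one regressor, such as a price, has a conditional density bounded away from zero over the range of the remaining index. Let $\kappa\ge0$ be the margin exponent, so that the choice probability differs from $1/2$ by an amount of order $|v|^\kappa$ at index value $v$. Our main result, Theorem \ref{thm-main}, gives a polynomial time estimator whose index error is of order
\[
\Big(\frac{m\log(en/m)}{n}\Big)^{1/(2\kappa+1)}
\]
for every $\kappa\ge0$, every $m\le n$, and \emph{every} configuration of the other covariates. No initial estimate is needed, the intercept is included, and the rate is minimax up to the logarithm. In the regular case $\kappa=1$, Theorem \ref{thm-ls} removes the logarithm and attains Horowitz's rates with $O(nm^2)$ operations, the cost of ordinary least squares.

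We then return to the SVM itself. Suppose that we fit it, drop the observations that are misclassified by more than the margin, and refit until the fit stops improving. This is a local search on a nonconvex criterion, and we show that it has no bad stopping points. All of them are consistent, converge at the optimal rate up to a logarithm, and have the same normal limit distribution.

Existing computational guarantees for this model require more. Feng, Ning and Zhao (2022) assume that the smoothed criterion is restricted strongly convex on the search region, and Chen, Jing, Liu and Zhang (2024) refine an initial estimator. A recent preprint on system identification (arXiv:2612.39257) proves convergence of a recursive smoothed score algorithm. The estimator of Lewbel (2000) also exploits large support, but it assumes that the error is conditionally independent of the special regressor and needs that regressor's conditional density. We need neither.

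In learning theory, the case $\kappa=0$ is known as Massart noise. For unrestricted covariates one can efficiently match the largest noise rate (Diakonikolas, Gouleakis and Tzamos, 2019), but approaching the Bayes risk is cryptographically hard (Diakonikolas, Kane, Manurangsi and Ren, 2022). Some condition on the covariates is thus unavoidable. Efficient methods that approach the Bayes risk restrict the joint distribution in all directions. They cover hyperplanes through the center of a well spread distribution (Diakonikolas, Kontonis, Tzamos and Zarifis, 2020; Zhang and Li, 2021), and general hyperplanes under Gaussian covariates, where the exponent of the running time grows with the class imbalance (Diakonikolas, Kane, Kontonis, Tzamos and Zarifis, 2022). To our knowledge, ours is the first result showing that a condition on a single regressor suffices for efficient estimation at the optimal rate.

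Section 2 sets out the model and the sign property on which everything rests. Section 3 constructs the rate optimal estimators and gives matching lower bounds. Section 4 studies the SVM with class weights and with trimming. Section 5 concludes, and the Appendix contains the proofs.

We write $[x]_+=\max\{x,0\}$, $\|\cdot\|$ for the Euclidean norm, $\pi(F)=\int F\,d\pi$, and
\[
k=m\log(en/m),
\]
so that $m\le k\le n$. The letters $C$ and $c$ denote positive constants that depend only on the constants in the assumptions in force. In the nonasymptotic results they never depend on $m$, $n$ or the design. Running times count arithmetic operations.

\section{Preliminaries}

\subsection{Binary Choice Model}

Let $(Y_i,T_i,Z_i)$, $i=1,\dots,n$, be an i.i.d.\ sample from
\[
Y=\sgn(V-U),\qquad V=T+Z'\theta_0,
\]
where $T$ is a scalar and $Z\in\R^m$ may contain a constant. The coefficient of $T$ is normalized to one, so its sign is taken as known. Let $p(t|z)$ be the conditional density of $T$, and define
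\[
g(t,z)=\E(Y|T=t,Z=z),\qquad f(t,z)=g(t,z)\,p(t|z).
\]
All of these functions are unknown. The first assumption is maintained throughout.

\begin{assumption}\label{a-med}
Zero is the unique median of $U$ given $(T,Z)$, and $p(t|z)\le\bar p$ for all $(t,z)$.
\end{assumption}

\noindent
It implies that $g(T,Z)V>0$ whenever $V\ne0$. Rates depend on how quickly $g$ moves away from zero. For $\kappa\ge0$, let $\omega(v)=\min\{|v|,1\}^\kappa$, with $\omega\equiv1$ if $\kappa=0$.

\begin{assumption}\label{a-margin}
For some $L\ge1$, whenever $V\ne0$, (a) $|g(T,Z)|\ge\omega(V)/L$, and (b) $|g(T,Z)|\le L\,\omega(V)$.
\end{assumption}

\noindent
The regular case $\kappa=1$ holds if the conditional density of $U$ is bounded above and away from zero on a fixed neighborhood of zero, as is usually assumed for median regression. Otherwise the error distribution may depend on $(T,Z)$ in any way, and $g$ need not be monotone or continuous. For $\kappa=0$, part (b) is automatic.

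\begin{assumption}\label{a-supp}
For some $B\ge1$ and $\underline p>0$, we have $|Z'\theta_0|\le B$, and $p(t|z)\ge\underline p$ for all $z$ and all $|t|\le2B$.
\end{assumption}

\noindent
This is the \emph{large support} condition. Theorem \ref{thm-unb} gives a version for unbounded indices. The last assumption records any additional smoothness in the regular case.

\begin{assumption}\label{a-smooth}
Assumption \ref{a-margin} holds with $\kappa=1$, and $\nu\ge1$. If $\nu>1$, then for the largest integer $j<\nu$ the derivative $\partial_t^jf(t,z)$ is H\"older continuous in $t\in[-2B,2B]$ with exponent $\nu-j$ and a constant $M$ that does not depend on $z$.
\end{assumption}

\subsection{Estimation Error and Prediction Risk}

Under Assumption \ref{a-supp}, our nonasymptotic results are conditional on $Z_i=z_i$, $i=1,\dots,n$. The \emph{design} $(z_i)$ may be any sequence of vectors spanning $\R^m$. Define
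\[
\Theta_n=\Big\{\theta:\max_i|z_i'\theta|\le B\Big\},\qquad
\|\theta\|_{n,r}=\Big(\frac1n\sum_{i=1}^n|z_i'\theta|^r\Big)^{1/r}.
\]
The set $\Theta_n$ is a bounded polytope containing $\theta_0$.

Let $\mathcal E(\theta)$ be the misclassification probability of $\sgn(T+z_i'\theta)$ minus that of the optimal classifier, averaged over $i$. The $i$-th term is the integral of $|f(\cdot,z_i)|$ between $-z_i'\theta$ and $-z_i'\theta_0$. Hence Assumption \ref{a-margin} gives
\begin{equation}\label{risk}
\mathcal E(\theta)\le\bar pL\,\|\theta-\theta_0\|_{n,1+\kappa}^{1+\kappa}.
\end{equation}

\subsection{Outcomes Near a Trial Hyperplane}

On the hyperplane $t+z'\theta=0$, the true index equals $z'(\theta_0-\theta)$. Therefore
\begin{equation}\label{sign}
f(-z'\theta,z)\;z'(\theta_0-\theta)\ge0\qquad\text{for all $z$ and $\theta$}.
\end{equation}
In words, outcomes observed on a trial hyperplane point toward the truth on average, however poor the trial value is. A property of this kind underlies the analysis of Diakonikolas, Kontonis, Tzamos and Zarifis (2020). Large support supplies such outcomes separately at each $z$, which is why the distribution of $Z$ will not matter.

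In a sample, the hyperplane must be replaced by a window. Let $K$ be a bounded kernel on $[-1,1]$ with $\int K=1$ and $\int u^jK(u)\,du=0$ for integers $1\le j<\nu$. For $\nu\le2$ we take $K(u)=\frac12 1\{|u|<1\}$. Let $K_h(u)=K(u/h)/h$ and $c_0=\underline p/(2BL)$.

\begin{lemma}\label{lem-drift}
Let Assumptions \ref{a-supp} and \ref{a-smooth} hold. For each $z$, $|a|\le B$ and $0<h\le1$, there are numbers $\gamma\ge c_0$ and $|b|\le Ch^\nu$ such that
\[
\E\big[YK_h(T+a)\,\big|\,Z=z\big]=\gamma\,(z'\theta_0-a)+b.
\]
\end{lemma}

\section{Optimal Rates in Polynomial Time}\label{sec-rates}

\subsection{Centroid Estimator}

With an arbitrary design, the index error of a trial value may be large at a few observations and small at the rest. We therefore let each observation have its own window, whose width reflects the current uncertainty about its index. The uncertainty is described by a log-concave distribution on the parameter set.

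Let $\Theta$ be a convex body containing $\theta_0$, and let $h\in[m/n,1]$. Let $\bar L\ge1$ satisfy
\begin{equation}\label{upper}
|g(T,Z)|\le\bar L\,\omega(\sigma)\qquad\text{whenever $0<|V|\le\sigma$ and $\sigma\ge h$}.
\end{equation}
We may take $\bar L=L$ under Assumption \ref{a-margin} (b), and $\bar L=h^{-\kappa}$ in any case. By Borell's (1974) lemma, there is an absolute constant $A\ge1$ such that
\begin{equation}\label{borell}
\E\big[W^2e^{|W|/A}\big]\le A
\end{equation}
for every real random variable $W$ with a log-concave law and $\E|W|\le1$. Set
\[
\delta=\frac{1}{8^{\kappa+1}L},\qquad
\lambda=\frac{\delta}{32A},\qquad
\mu=\delta\lambda,\qquad
\varepsilon=\frac{\delta}{32\bar L}.
\]
Start from the uniform distribution $\pi_0$ on $\Theta$, and carry out two steps for $i=1,\dots,n$.

\medskip\noindent
\textbf{Step 1.} Choose a center $\tilde\theta_i\in\Theta$ and a scale $\sigma_i\ge h$ such that $d_i(\theta)=Z_i'(\theta-\tilde\theta_i)/\sigma_i$ satisfies
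\begin{equation}\label{adm}
|\pi_{i-1}(d_i)|\le\varepsilon,\qquad
\pi_{i-1}(|d_i|)\le1,\qquad
\pi_{i-1}(|d_i|)\ge\tfrac12\ \text{ if }\sigma_i>h.
\end{equation}
The center is computed from $\pi_{i-1}$, and the scale from $\pi_{i-1}$, the center and $Z_i$. For example, take the mean of $\pi_{i-1}$ and $\sigma_i=\max\{h,\pi_{i-1}(|Z_i'(\theta-\tilde\theta_i)|)\}$. The slack in \eqref{adm} allows both to be simulated.

\medskip\noindent
\textbf{Step 2.} Let $d\pi_i\propto e^{F_i}d\pi_{i-1}$, where
\begin{equation}\label{update}
F_i(\theta)=1\big\{|T_i+Z_i'\tilde\theta_i|\le\varepsilon\sigma_i\big\}
\Big[\lambda\,\omega(\sigma_i)\,Y_i\,d_i(\theta)-\mu\,\omega(\sigma_i)^2\,|d_i(\theta)|\Big].
\end{equation}

\medskip
The function $-F_i$ is a hinge loss plus a linear term, so every $\pi_i$ is log-concave. Restricting attention to a margin is the localization idea of Awasthi, Balcan and Long (2017). Updating a log-concave density around its mean, and tracking its value at the truth, follows Paes Leme, Podimata and Schneider (2022). Their learner chooses the threshold in each round. Here thresholds are drawn by nature and seldom fall in the window, which is why we need the scaling by $\sigma_i$ and the second term in \eqref{update}.

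The two terms cover complementary cases. If the true index is far from the center, the first term moves mass toward it by \eqref{sign}. If it is close, the first term may point the wrong way, but the second term concentrates the distribution and more than compensates. Because the second term grows only linearly, it does not undo the gain in the first case.

The next lemma makes this precise. Let $\Delta_i=Z_i'(\theta_0-\tilde\theta_i)$, and let $q_i$ be the average of $p(\cdot|Z_i)$ over the window $\{t:|t+Z_i'\tilde\theta_i|\le\varepsilon\sigma_i\}$.

\begin{lemma}\label{lem-main}
Let Assumption \ref{a-margin} (a) and \eqref{upper} hold, and let $\E\,\pi_0(|Z_i'(\theta-\theta_0)|)\le D$ for all $i$. Then
\[
\frac1n\sum_{i=1}^n\E\big[q_i\,|\Delta_i|\,\omega(\Delta_i)\big]
\le\frac{(2+D)\,k}{\mu\varepsilon\,nh^\kappa}+\bar p\,h^{1+\kappa}.
\]
This holds both for a fixed design and for i.i.d.\ $(Z_i)$ with nonrandom $\Theta$.
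\end{lemma}

\subsection{Rates of Convergence}

Take $\Theta=\Theta_n$, and define the \emph{centroid estimator} by the convex problem
\[
\hat\theta_{ce}\in\arg\min_{\theta\in\Theta_n}\sum_{i=1}^n\big|z_i'(\theta-\tilde\theta_i)\big|^{1+\kappa}.
\]

\begin{theorem}\label{thm-main}
Let Assumption \ref{a-supp} hold, let $\kappa\ge0$ and $m\le n$, and let the design be arbitrary.

\noindent
(a) Under Assumption \ref{a-margin}, with $h=(k/n)^{1/(2\kappa+1)}$ and $\bar L=L$,
\[
\E\|\hat\theta_{ce}-\theta_0\|_{n,1+\kappa}^{1+\kappa}
\le C_\kappa\,\frac{B^\kappa(BL^4+\bar p)}{\underline p}
\Big(\frac{m\log(en/m)}{n}\Big)^{\frac{1+\kappa}{1+2\kappa}},
\]
where $C_\kappa$ depends only on $\kappa$.

\noindent
(b) Under Assumption \ref{a-margin} (a) alone, with $h=(k/n)^{1/(3\kappa+1)}$ and $\bar L=h^{-\kappa}$, the same bound holds with exponent $(1+\kappa)/(1+3\kappa)$.

\noindent
For each $\kappa$, both bounds are attained by a randomized implementation whose running time is polynomial in $n$, $B$ and $L$.
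\end{theorem}

In particular, the estimator is consistent whenever $m/n\to0$. By \eqref{risk}, the rate in part (a) also applies to the excess prediction risk. It is $m\log(en/m)/n$ under Massart noise and $(m\log(en/m)/n)^{2/3}$ in the regular case. All constants enter polynomially, so polynomial sample size and time still suffice when $B$, $L$, $\bar p$ and $1/\underline p$ grow polynomially with $m$.

Lemma \ref{lem-main} does not use Assumption \ref{a-supp}. It therefore also covers unbounded indices, provided that a fixed fraction of the windows fall where $T$ has density.

\begin{theorem}\label{thm-unb}
Let Assumption \ref{a-margin} hold, let $(Z_i)$ be i.i.d., and let $\theta_0\in\Theta=\{\|\theta\|\le R\}$. Suppose that there are positive constants $\Lambda,\zeta,\underline p$ and a set $\mathcal Z$ such that, for every unit vector $u$,
\[
\E|Z'u|\le\Lambda,\qquad\PP\{Z\in\mathcal Z,\ |Z'u|\ge\zeta\}\ge\zeta,
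\]
and $p(t|z)\ge\underline p$ for $z\in\mathcal Z$ and $|t|\le4(1+\Lambda R)/\zeta$. Then, with $h$ and $\bar L$ as in Theorem \ref{thm-main} (a),
\[
\E\Big\|\frac1n\sum_{i=1}^n\tilde\theta_i-\theta_0\Big\|^{1+\kappa}\le C\,(k/n)^{\frac{1+\kappa}{1+2\kappa}}.
\]
\end{theorem}

\noindent
The conditions on the covariates hold, with constants free of $m$, if $T$ and the nonconstant components of $Z$ are jointly normal with a mean of bounded norm and covariance eigenvalues bounded above and away from zero. One takes $\mathcal Z$ to be a set on which $\E(T|Z)$ is bounded.

\subsection{Least Squares in the Regular Case}

When $\kappa=1$, Lemma \ref{lem-drift} lets us turn each binary outcome into a continuous pseudo-outcome and apply the recursive least squares forecaster of Vovk (2001) and Azoury and Warmuth (2001). Kernel recursions for locating the zero of a univariate regression function go back to H\"ardle and Nixdorf (1987).

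Put the observations in a uniformly random order, and let $h_i=\min\{1,m/i\}^{1/(2\nu+1)}$. Starting from $s_0=0$, compute
\[
\Gamma_i=\sum_{j\le i}z_jz_j',\qquad
\hat a_i=z_i'\Gamma_i^{+}s_{i-1},\qquad
r_i=\bar a_i+\frac{Y_iK_{h_i}(T_i+\bar a_i)}{c_0},\qquad
s_i=s_{i-1}+r_iz_i,
\]
where $\Gamma_i^+$ is the Moore--Penrose inverse and $\bar a_i$ is the point of $[-B,B]$ closest to $\hat a_i$. Let $\hat\theta_{ls}$ be the coefficient in the least squares regression of $(\hat a_i)$ on $(z_i)$. With rank one updates, the whole computation takes $O(nm^2)$ operations.

\begin{theorem}\label{thm-ls}
Let Assumptions \ref{a-supp} and \ref{a-smooth} hold. For all $m\le n$ and every design,
\[
\E\|\hat\theta_{ls}-\theta_0\|_{n,2}^2\le C\,(m/n)^{2\nu/(2\nu+1)}.
\]
\end{theorem}

\noindent
For $\nu=1$ this is the cube root rate, with no smoothness assumed. For $\nu>1$ it is Horowitz's rate, with smoothness required only in $t$.

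\subsection{Lower Bounds}

A standard argument shows that no estimator, however costly, improves on Theorem \ref{thm-ls}, or on Theorem \ref{thm-main} (a) by more than the logarithm.

\begin{proposition}\label{prop-lower}
Let $\kappa\ge0$ and $\nu=1$, or let $\kappa=1$ and $\nu\ge1$. Let $B=1$ and $\underline p=\bar p=1/4$, and let $L$ and $M$ be sufficiently large constants. For all $m\le n$, there is a design on which every estimator satisfies
\[
\sup\E\|\hat\theta-\theta_0\|_{n,1+\kappa}^{1+\kappa}\ge c\,(m/n)^{\nu(1+\kappa)/(2\kappa\nu+1)}.
\]
The supremum is over models satisfying Assumptions \ref{a-med}--\ref{a-supp} and, if $\kappa=1$, Assumption \ref{a-smooth}.
\end{proposition}

\section{SVM and Maximum Score}\label{sec-svm}

We now ask what must be changed in the ordinary SVM to make it consistent under the median restriction. We first show that class weights are not enough, and then that trimming is.

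\subsection{Insufficiency of Class Weights}

Theorem 4.2 of Chang, Park and Yan (2026) states that class weights give slope consistency under index dependence and the linear conditional mean condition. Its proof uses $\E(V|Y=1)>\E(V|Y=-1)$. This holds when the choice probability increases with the index, but it does not follow from the median restriction.

\begin{proposition}\label{prop-weights}
There is a BCM with a single standard normal covariate, slope one, a unique zero conditional median, and a continuous choice probability in $(0,1)$, for which the class-weighted SVM slope is nonpositive with probability tending to one.
\end{proposition}

\noindent
With a single covariate, index dependence and linearity hold trivially. That theorem therefore needs the above inequality as an additional assumption.

\subsection{Consistency of Trimmed SVM}

Fix a margin width $h$ and a compact convex set $\Theta$ containing $\theta_0$. Let $u_i(\theta)=Y_i(T_i+Z_i'\theta)/h$, and define
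\begin{align*}
Q_n(\theta)&=\frac1{2n}\sum_{i=1}^n\min\big\{[1-u_i(\theta)]_+,\,2\big\},\\
\bar Q_n(\vartheta|\theta)&=\frac1{2n}\sum_{i=1}^n\Big(1\{u_i(\theta)>-1\}[1-u_i(\vartheta)]_++2\cdot1\{u_i(\theta)\le-1\}\Big).
\end{align*}
The first is the ramp loss criterion of Shen, Tseng, Zhang and Wong (2003), Collobert, Sinz, Weston and Bottou (2006), and Wu and Liu (2007), who minimize it locally by sequences of convex problems. Up to an affine transformation, it is also Horowitz's smoothed score with a uniform kernel. The second is the SVM criterion for the observations retained at $\theta$.

Call $\theta\in\Theta$ \emph{$\tau$-stable} if $\min_{\vartheta\in\Theta}\bar Q_n(\vartheta|\theta)\ge Q_n(\theta)-\tau$, and \emph{stable} if this holds with $\tau=0$. The \emph{trimmed SVM} starts anywhere in $\Theta$ and replaces $\theta$ by a minimizer of $\bar Q_n(\cdot|\theta)$ until $\theta$ is $\tau$-stable. On $\Theta_n$, each step is a linear program.

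The function $\bar Q_n(\cdot|\theta)$ is convex, lies above $Q_n$, and equals $Q_n$ at $\theta$. It follows that every local minimizer of $Q_n$ is stable. It also follows that each step lowers $Q_n\in[0,1]$ by more than $\tau$, so there are at most $1/\tau$ steps. If $\tau=0$, the procedure still stops, because the retained set cannot repeat before it does.

\begin{theorem}\label{thm-cons}
Let $m$ and $\Theta$ be fixed. Suppose that $\E ZZ'$ is finite and nonsingular, $p(t|z)>0$ for all $(t,z)$, and $f(t,z)$ is continuous in $t$. If $h\to0$ and $nh^2\to\infty$, then
\[
\sup\big\{\|\theta-\theta_0\|:\theta\text{ is stable}\big\}\to_p0.
\]
\end{theorem}

\noindent
The theorem uses only Assumption \ref{a-med} and the usual identification and continuity conditions. Index dependence, linearity of the conditional mean and class balance play no role, and the intercept is estimated along with the slope. Under large support, the conclusion holds in finite samples and in any dimension.

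\begin{theorem}\label{thm-land}
Let Assumptions \ref{a-supp} and \ref{a-smooth} hold with $\nu\le2$. Let $\Theta=\Theta_n$, $h\in[m/n,1]$ and $\tau=(m/n)^2$. For every design, with probability at least $1-e^{-k}$, every $\tau$-stable $\theta$ satisfies
\[
\|\theta-\theta_0\|_{n,2}^2\le C\Big(h^{2\nu}+\frac{k}{nh}\Big).
\]
\end{theorem}

\noindent
With $h=(k/n)^{1/(2\nu+1)}$, the error is $O((k/n)^{\nu/(2\nu+1)})$. This rate is attained at every local optimum of the smoothed score. The trimmed SVM reaches it from any starting value after at most $1+(n/m)^2$ linear programs.

\subsection{Asymptotic Distribution}

\begin{theorem}\label{thm-norm}
Let Assumptions \ref{a-supp} and \ref{a-smooth} hold with $\nu=2$, let $m$ be fixed, and let $\Theta=\Theta_n$. Suppose that $Z$ is bounded, $\E ZZ'$ is nonsingular, $|Z'\theta_0|$ is bounded by a constant smaller than $B$, and $p(t|z)$ is continuous in $t$. If $nh^5\to0$ and $nh^3/\log n\to\infty$, then every measurable sequence $\hat\theta$ of stable points satisfies
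\[
\sqrt{nh}\,(\hat\theta-\theta_0)\to_dN(0,H^{-1}JH^{-1}),
\]
where $H=\E\big[\partial_tf(-Z'\theta_0,Z)\,ZZ'\big]$ and $J=\frac12\E\big[p(-Z'\theta_0|Z)\,ZZ'\big]$.
\end{theorem}

\noindent
This is the form of the limit that Horowitz (1992) obtained for the global optimum. Under the conditions above, a global search is therefore unnecessary for first order inference.

\section{Conclusion}

One regressor with large support is enough to estimate the BCM under the median restriction in polynomial time, at essentially the best possible rate, whatever the other covariates are. In the regular case, least squares or repeated use of the SVM suffices.

Some questions remain. Our rate optimal estimators use the margin exponent and bounds on the constants in the assumptions, and we have not studied adaptation to them. The centroid estimator relies on log-concave sampling, so its running time is a polynomial of high degree. We also do not know whether the rate in Theorem \ref{thm-main} (b), which uses only a lower bound on the margin, can be improved in polynomial time for arbitrary designs.

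\section*{Appendix}
\appendix

\section{Proof of Lemma \ref{lem-drift}}

Let $\Delta=z'\theta_0-a$, so that $|\Delta|\le2B$ and $V=(T+a)+\Delta$. The window $|T+a|\le h$ lies in $[-2B,2B]$.

Suppose first that $\nu=1$. If $|\Delta|\ge2h$, then throughout the window $V$ has the sign of $\Delta$ and $\min\{|V|,1\}\ge\min\{|\Delta|/2,1\}\ge|\Delta|/(2B)$. Since $K\ge0$, the claim holds with $b=0$. If $|\Delta|<2h$, then $|V|\le3h$ on the window, so the expectation is at most $3\bar pLh$ in absolute value. The claim then holds with $\gamma=c_0$.

If $\nu>1$, a Taylor expansion shows that the expectation is $f(-a,z)+b$ with $|b|\le Ch^\nu$. At $T=-a$ we have $V=\Delta$, so $f(-a,z)/\Delta\ge c_0$ if $\Delta\ne0$. If $\Delta=0$, then $f(-a,z)=0$ by continuity. \qed

\section{Proofs for Section \ref{sec-rates}}

\begin{proof}[Proof of Lemma \ref{lem-main}]
Let $G_i=F_i(\theta_0)-\log\pi_{i-1}(e^{F_i})$ be the increase in the log density at $\theta_0$. We bound each $\E G_i$ from below and their sum from above.

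\emph{Gain from one observation.} Condition on $Z_i$, $\tilde\theta_i$, $\sigma_i$ and all earlier steps, and then on $T_i$. Outside the window $G_i=0$, so let $T_i$ lie in it. Drop the subscripts, and write
\[
w=\omega(\sigma),\qquad d_0=d(\theta_0)=\Delta/\sigma,\qquad\bar d=\pi(d),\qquad x=(T+Z'\tilde\theta)/\sigma.
\]
Then $|\bar d|\le\varepsilon$, $|x|\le\varepsilon$ and $V=\sigma(x+d_0)$.

We have $|F|\le2\lambda w|d|\le|d|/A$, and $d$ has a log-concave law under $\pi$. The inequality $e^y\le1+y+y^2e^{|y|}/2$, together with \eqref{borell} and \eqref{adm}, gives
\[
\log\pi(e^F)\le\pi(F)+2A\lambda^2w^2=\pi(F)+\mu w^2/16.
\]
With $g=g(T,Z)$, the conditional mean $\bar G$ of $G$ therefore satisfies
\begin{equation}\label{gain}
\bar G\ge\lambda w\,g\,(d_0-\bar d)+\mu w^2\Big(\pi(|d|)-|d_0|-\frac1{16}\Big).
\end{equation}

Suppose that $|d_0|\ge1/4$. Since $\varepsilon\le1/8$, both $V/\sigma$ and $d_0-\bar d$ have the sign of $d_0$ and absolute value at least $|d_0|/2$. By Assumption \ref{a-margin} (a),
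\[
g\,(d_0-\bar d)\ge\frac{2^{-\kappa}}{2L}\,\omega(\Delta)|d_0|=4^{\kappa+1}\delta\,\omega(\Delta)|d_0|.
\]
Moreover, $w\le4^\kappa\omega(\Delta)$ and $|d_0|+1/16\le\frac54|d_0|$. Hence \eqref{gain} yields
\[
\bar G\ge4^\kappa\Big(4-\frac54\Big)\mu\,w\,\omega(\Delta)|d_0|.
\]

Suppose instead that $|d_0|<1/4$. Then $|V|\le\sigma$, so $|g|\le\bar Lw$ almost surely by \eqref{upper}. Since $gV\ge0$,
\[
g\,(d_0-\bar d)=gV/\sigma-g\,(x+\bar d)\ge-2\varepsilon\bar Lw=-\delta w/16.
\]
Now \eqref{gain} and \eqref{adm} yield
\[
\bar G\ge\mu w^2\Big(\pi(|d|)-\frac38\Big)\ge\mu w^2\Big(\frac18-\frac12\,1\{\sigma=h\}\Big).
\]
In this case we also have $w\,\omega(\Delta)|d_0|\le w^2/4$.

Since $w\ge h^\kappa$, with equality if $\sigma=h$, both cases give
\[
\bar G\ge\frac\mu2\Big(\frac{h^\kappa\,\omega(\Delta)|\Delta|}{\sigma}-h^{2\kappa}1\{\sigma=h\}\Big).
\]
The window has conditional probability $2\varepsilon\sigma_iq_i$, and $q_i\le\bar p$. Integrating out $T_i$ and taking expectations, we obtain
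\begin{equation}\label{low}
\E G_i\ge\mu\varepsilon h^\kappa\Big(\E\big[q_i|\Delta_i|\omega(\Delta_i)\big]-\bar p\,h^{1+\kappa}\Big).
\end{equation}

\emph{Total gain.} Let $\Phi=\sum_iF_i$, so that $\sum_iG_i=\Phi(\theta_0)-\log\pi_0(e^{\Phi})$. Since $\sigma_i\ge h$ and $\lambda+\mu\le1$,
\[
|\Phi(\theta)-\Phi(\theta_0)|\le h^{-1}\sum_i|Z_i'(\theta-\theta_0)|.
\]
For $\rho\in(0,1]$, the set $\theta_0+\rho(\Theta-\theta_0)$ lies in $\Theta$ and has $\pi_0$-measure $\rho^m$. Restricting the integral to this set and using Jensen's inequality gives
\[
\sum_iG_i\le m\log\frac1\rho+\frac\rho h\sum_i\pi_0\big(|Z_i'(\theta-\theta_0)|\big).
\]
Take $\rho=mh/n\ge(m/n)^2$. Then $\E\sum_iG_i\le2m\log(n/m)+mD\le(2+D)k$. Combining this with \eqref{low} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\emph{Risk bound.} On $\Theta_n$ we have $|z_i'(\theta-\tilde\theta_i)|\le2B$, so \eqref{adm} implies $\sigma_i\le4B$. Each window thus lies in $[-2B,2B]$, and $q_i\ge\underline p$. We may take $D=2B$, and $\omega(\Delta_i)\ge(|\Delta_i|/2B)^\kappa$. Since $\mu\varepsilon=\delta^3/(1024A\bar L)$, Lemma \ref{lem-main} gives
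\[
\E\,\frac1n\sum_i|\Delta_i|^{1+\kappa}\le C_\kappa\frac{B^\kappa}{\underline p}\Big(\frac{BL^3\bar L\,k}{nh^\kappa}+\bar p\,h^{1+\kappa}\Big).
\]
With either choice of $(h,\bar L)$, the term in parentheses is at most $(BL^4+\bar p)h^{1+\kappa}$. Since $\theta_0$ is feasible in the problem defining $\hat\theta_{ce}$, the triangle inequality gives
\[
\|\hat\theta_{ce}-\theta_0\|_{n,1+\kappa}\le2\Big(\frac1n\sum_i|\Delta_i|^{1+\kappa}\Big)^{1/(1+\kappa)}.
\]
This proves both bounds.

\emph{Computation.} Change coordinates so that $n^{-1}\sum z_iz_i'=I$. Then $\Theta_n$ lies between the centered balls of radii $B/\sqrt n$ and $B$. The log density of $\pi_i$ is, up to a constant, an explicit concave function with oscillation at most $2Bn^2$. A log-concave density on a convex body can be sampled to any given total variation error in time polynomial in the dimension, the ratio of the two radii, the oscillation of the log density, and the inverse of the error (Applegate and Kannan, 1991; Lov\'asz and Vempala, 2007). We may thus treat polynomially many draws as exact, outside an event of probability $n^{-2}$.

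Let $\tilde\theta_i$ be the average of $N$ draws from $\pi_{i-1}$. Its squared distance from the mean, in the norm given by the inverse covariance matrix, has expectation $m/N$. By \eqref{borell}, the standard deviation of $z'\theta$ is at most $\sqrt A\,\varsigma(z)$, where $\varsigma(z)=\pi_{i-1}(|z'(\theta-\tilde\theta_i)|)$. By Markov's inequality, with probability at least $1-Am/(N\varepsilon^2)$,
\[
\big|\pi_{i-1}\big(z'(\theta-\tilde\theta_i)\big)\big|\le\varepsilon\,\varsigma(z)\qquad\text{for all }z.
\]
By Chebyshev's inequality, another $N$ draws give an estimate $\hat\varsigma$ of $\varsigma(z_i)$ with relative error at most $1/4$, with probability at least $1-16A/N$. On these events, $\sigma_i=\max\{h,\frac43\hat\varsigma\}$ satisfies \eqref{adm}.

With $N$ of order $mn^3/\varepsilon^2$, all steps succeed outside an event of probability $O(n^{-2})$. Outside this event, the procedure agrees with one that substitutes exact values after any failure, to which the risk bound applies. Since the loss is at most $(2B)^{1+\kappa}$ and $h^{1+\kappa}\ge1/n$, failures only change $C_\kappa$. For the same reason, it suffices to solve the final convex problem, written as the minimization of an empirical norm, to accuracy $1/n$.
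\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unb}]
Lemma \ref{lem-main} applies with $D=2\Lambda R$. Condition on $\pi_{i-1}$ and $\tilde\theta_i$, which are independent of $Z_i$. By \eqref{adm}, $\sigma_i\le h+2\pi_{i-1}(|Z_i'(\theta-\tilde\theta_i)|)$. Hence the conditional mean of $|Z_i'\tilde\theta_i|+\varepsilon\sigma_i$ is at most $2(1+\Lambda R)$. By Markov's inequality, the window lies in $\{|t|\le4(1+\Lambda R)/\zeta\}$ with probability at least $1-\zeta/2$.

With probability at least $\zeta/2$, we therefore have both $q_i\ge\underline p$ and $|\Delta_i|\ge\zeta\|\tilde\theta_i-\theta_0\|$. Since $\|\tilde\theta_i-\theta_0\|\le2R$, it follows that
\[
\E\big[q_i|\Delta_i|\omega(\Delta_i)\big]\ge c\,\E\|\tilde\theta_i-\theta_0\|^{1+\kappa}.
\]
Lemma \ref{lem-main} and Jensen's inequality complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ls}]
Let $a_i=z_i'\theta_0$ and $\ell_i=z_i'\Gamma_i^+z_i$. We first derive the usual regret inequality for the forecaster. Since $s_i$ is in the range of $\Gamma_i$,
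\[
\Psi_i:=s_i'\Gamma_i^+s_i=\max_\theta\,(2s_i'\theta-\theta'\Gamma_i\theta),\qquad\Psi_0=0.
\]
For $\theta=\Gamma_i^+s_{i-1}$, we have
\[
s_{i-1}'\Gamma_i^+s_{i-1}=2s_{i-1}'\theta-\theta'\Gamma_{i-1}\theta-\hat a_i^2\le\Psi_{i-1}-\hat a_i^2.
\]
Hence $\Psi_i\le\Psi_{i-1}-\hat a_i^2+2r_i\hat a_i+r_i^2\ell_i$. Summing over $i$ and using $\Psi_n\ge\sum_i(2r_ia_i-a_i^2)$, we obtain
\begin{equation}\label{regret}
\sum_i(\hat a_i-a_i)(\hat a_i+a_i-2r_i)\le\sum_ir_i^2\ell_i.
\end{equation}

Condition on the ordering and on the observations before $i$. By Lemma \ref{lem-drift}, the mean of $r_i$ is $\bar a_i+(\gamma_i/c_0)(a_i-\bar a_i)+b_i/c_0$, where $\gamma_i\ge c_0$ and $|b_i|\le Ch_i^\nu$. The $i$-th term on the left of \eqref{regret} thus has mean
\[
(\hat a_i-a_i)^2+2\Big(\frac{\gamma_i}{c_0}-1\Big)(\hat a_i-a_i)(\bar a_i-a_i)-\frac{2b_i}{c_0}(\hat a_i-a_i).
\]
The middle term is nonnegative because $|a_i|\le B$. The mean is therefore at least $\frac12(\hat a_i-a_i)^2-Ch_i^{2\nu}$.

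On the right of \eqref{regret}, $\ell_i$ is determined by the ordering, and the conditional mean of $r_i^2$ is at most $C/h_i$. The first $i$ observations are exchangeable, so, as in Forster and Warmuth (2002),
\[
\E\,\ell_i=\E\,\mathrm{rank}(\Gamma_i)/i\le\min\{1,m/i\}=h_i^{2\nu+1}.
\]
It follows that
\[
\E\sum_i(\hat a_i-a_i)^2\le C\sum_ih_i^{2\nu}\le Cn\,(m/n)^{2\nu/(2\nu+1)}.
\]
Finally, the vector $(z_i'(\hat\theta_{ls}-\theta_0))_i$ is an orthogonal projection of $(\hat a_i-a_i)_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lower}]
Let the design consist of dummies for $m$ groups, each of size between $n/(2m)$ and $2n/m$. Let $T$ be uniform on $[-2,2]$. Fix a smooth function $\chi:\R\to[0,1]$ that equals one on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. Set $h=(m/n)^{1/(2\kappa\nu+1)}$ and $r=h^\nu/(2\sup|\chi'|)\le h/2$, and define
\[
\varphi_\pm(t)=t\pm r\chi(t/h),\qquad
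g_\pm(t)=\tfrac12\sgn(\varphi_\pm(t))\,|\tanh\varphi_\pm(t)|^\kappa.
\]
In each group, let the coefficient be $\pm r$ and the regression function be $g_\pm$.

The function $\varphi_\pm$ vanishes at $\mp r$ and has derivative in $[1/2,3/2]$. Hence $\varphi_\pm(T)/V\in[1/2,3/2]$, and Assumption \ref{a-margin} holds. The model is generated by a logistic error with scale $V/(2\tanh^{-1}g)$, so Assumption \ref{a-med} holds. If $\kappa=1$, then $g_\pm=\frac12\tanh\varphi_\pm$, and Assumption \ref{a-smooth} holds because $h^\nu\chi(t/h)$ has a bounded H\"older norm of order $\nu$.

The two regression functions agree outside $[-h,h]$ and differ by at most $Ch^{\kappa\nu}$ inside. The choice probabilities lie in $[1/4,3/4]$. Changing the sign in one group therefore gives a Kullback--Leibler divergence of at most $C(n/m)h^{2\kappa\nu+1}=C$. By Assouad's lemma (Tsybakov, 2009, Theorem 2.12), every estimator gets an expected number $cm$ of the signs wrong under one of these $2^m$ models. Each wrong sign adds at least $r^{1+\kappa}/(2m)$ to the loss.
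\end{proof}

\section{Proofs for Section \ref{sec-svm}}

\begin{proof}[Proof of Proposition \ref{prop-weights}]
Let $T$ be standard normal, $V=2+T$, and $\E(Y|T)=g(V)$ with $g(v)=ve^{-v^2/2}$. This is generated by a logistic error with scale $V/(2\tanh^{-1}g(V))$, which extends to a positive continuous function of $V$. Direct integration gives $\E g(a+T)=ae^{-a^2/4}/(2\sqrt2)$. By Stein's identity, $\E(TY)$ is the derivative of this expression at $a=2$, which is $-e^{-1}/(2\sqrt2)<0$. Hence the class means satisfy $\bar T_+<\bar T_-$ with probability tending to one.

Let $n_\pm$ be the class sizes. The class-weighted SVM gives weight $n_+/n_-$ to the negative class. Since $[x]_+\ge x$ and the penalty is nonnegative, its criterion at intercept $\alpha$ and slope $\beta$ is at least
\[
\frac{n_+}{n}\big(2-\beta(\bar T_+-\bar T_-)\big),
\]
with equality at $\alpha=\beta=0$. When $\bar T_+<\bar T_-$, no minimizer can have $\beta>0$.
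\end{proof}

The remaining proofs use one consequence of stability. For $\theta\in\Theta$, we now write $w_i=T_i+Z_i'\theta$ and $\Delta_i=Z_i'(\theta_0-\theta)$.

\begin{lemma}\label{lem-stable}
If $\theta$ is $\tau$-stable, then for every $\rho\in(0,1]$,
\[
\sum_i\Big(Y_i\Delta_i1\{|w_i|<h\}-|\Delta_i|\,1\big\{\big||w_i|-h\big|\le\rho|\Delta_i|\big\}\Big)\le\frac{2nh\tau}{\rho}.
\]
\end{lemma}

\begin{proof}
For all real $x$ and $y$, $[x]_+-[x-y]_+\ge y1\{x>0\}-|y|1\{|x|\le|y|\}$. Apply this to each retained observation with $x=h-Y_iw_i$ and $y=\rho Y_i\Delta_i$. An observation is retained and has $x>0$ exactly when $|w_i|<h$, and $||w_i|-h|\le|x|$. The sum in the lemma is thus at most
\[
\frac{2nh}{\rho}\Big(\bar Q_n(\theta|\theta)-\bar Q_n\big(\theta+\rho(\theta_0-\theta)\,\big|\,\theta\big)\Big)\le\frac{2nh\tau}{\rho}.\qedhere
\]
\end{proof}

Almost surely, no $\theta$ has $|w_i|=h$ for more than $m$ observations. Otherwise, $m+1$ of the $T_i$ would lie in one of finitely many proper affine subspaces determined by $(Z_i)$. Below, $K$ is the uniform kernel and
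\[
S_n(\theta)=\frac1n\sum_iY_iZ_iK_h(T_i+Z_i'\theta).
\]

\begin{proof}[Proof of Theorem \ref{thm-cons}]
Letting $\rho\to0$ in Lemma \ref{lem-stable}, every stable $\theta$ satisfies
\[
(\theta_0-\theta)'S_n(\theta)\le\frac{m\,\mathrm{diam}(\Theta)\max_i\|Z_i\|}{2nh}=o_p(1),
\]
since $\max_i\|Z_i\|=o_p(\sqrt n)$. The functions $yz_j1\{|t+z'\theta|<h\}$, indexed by $(\theta,h)$, form a VC class with square integrable envelope $\|z\|$. Theorem 2.14.1 of van der Vaart and Wellner (1996) gives
\[
\sup_\theta\|S_n(\theta)-\E S_n(\theta)\|=O_p\big(1/(h\sqrt n)\big)=o_p(1).
\]
Finally,
\[
(\theta_0-\theta)'\E S_n(\theta)=\E\Big[Z'(\theta_0-\theta)\int K(u)f(hu-Z'\theta,Z)\,du\Big].
\]
By dominated convergence, the right side is continuous in $(\theta,h)\in\Theta\times[0,1]$. At $h=0$ it is strictly positive for $\theta\ne\theta_0$, because \eqref{sign} is strict whenever $z'(\theta_0-\theta)\ne0$. By compactness, it is bounded away from zero outside any neighborhood of $\theta_0$ for all small $h$. The result follows.
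\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-land}]
Let $\eta=m/n$. The set $\Theta_n$ is a ball of radius $B$ for the norm $\max_i|z_i'\theta|$ on $\R^m$. It therefore has an $\eta$-net in this norm with at most $(1+2B/\eta)^m\le e^{Ck}$ points. For a net point $\theta^*$, with corresponding $w_i^*$ and $\Delta_i^*$, let $r=\|\theta^*-\theta_0\|_{n,2}$ and
\[
\xi_i=Y_i\Delta_i^*1\{|w_i^*|<h\}-2|\Delta_i^*|\,1\big\{\big||w_i^*|-h\big|\le2\eta\big\}.
\]
These variables are independent, satisfy $|\xi_i|\le3|\Delta_i^*|\le6B$, and vanish unless $|w_i^*|\le3h$. Hence $\sum_i\E\xi_i^2\le Cnhr^2$. By Lemma \ref{lem-drift},
\[
\sum_i\E\xi_i\ge2nh\,(c_0r^2-Ch^\nu r)-Cm.
\]
By Bernstein's inequality and a union bound, with probability at least $1-e^{-k}$ all net points satisfy
\begin{equation}\label{bern}
\sum_i\xi_i\ge2c_0nhr^2-C\big(nh^{1+\nu}r+r\sqrt{nhk}+k\big).
\end{equation}

Now let $\theta$ be $\tau$-stable, and let $\theta^*$ be a nearest net point, so that $|w_i-w_i^*|=|\Delta_i-\Delta_i^*|\le\eta$. Apply Lemma \ref{lem-stable} with $\rho=\eta/(2B)$. Since $\rho|\Delta_i|\le\eta$, its $i$-th summand is at least $\xi_i-2\eta$, and its right side is $4Bhm$. Hence $\sum_i\xi_i\le(4B+2)m$. Together with \eqref{bern}, this gives $r^2\le C(h^{2\nu}+k/(nh))$. It remains to note that $\|\theta-\theta_0\|_{n,2}\le r+\eta$ and $\eta^2\le k/(nh)$.
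\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-norm}]
Since $n^{-1}\sum Z_iZ_i'\to_p\E ZZ'$ and $nh^5\to0$, Theorem \ref{thm-land} shows that $\|\hat\theta-\theta_0\|\le r_n$ with probability tending to one, where $r_n$ is a constant multiple of $\sqrt{\log n/(nh)}$. Note that $r_n=o(h)$.

On this event, for large $n$, $\hat\theta$ is an interior minimizer of the convex function $\bar Q_n(\cdot|\hat\theta)$. At most $m$ observations are at a kink, so the subgradient condition gives $S_n(\hat\theta)=O_p(1/(nh))$.

For $\|\theta-\theta_0\|\le r_n$, the summands of $S_n(\theta)-S_n(\theta_0)$ form VC classes of bounded index. They have an envelope of order $1/h$ that vanishes unless $||V|-h|\le r_n\|Z\|$, so its second moment is $O(r_n/h^2)$. By Theorem 2.14.1 of van der Vaart and Wellner (1996), uniformly over these $\theta$,
\[
(S_n-\E S_n)(\theta)-(S_n-\E S_n)(\theta_0)=O_p\Big(\sqrt{\frac{r_n}{nh^2}}\Big)=o_p\big((nh)^{-1/2}\big).
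\]
Since $\partial_tf$ is Lipschitz and $f(-Z'\theta_0,Z)=0$,
\[
\E S_n(\theta)=H(\theta_0-\theta)+O(h^2+r_n^2),
\]
and $h^2+r_n^2=o((nh)^{-1/2})$. The matrix $H$ is positive definite because $\partial_tf(-Z'\theta_0,Z)\ge\underline p/L$. Consequently,
\[
\sqrt{nh}\,(\hat\theta-\theta_0)=H^{-1}\sqrt{nh}\,(S_n-\E S_n)(\theta_0)+o_p(1).
\]
The vector $\sqrt{nh}\,(S_n-\E S_n)(\theta_0)$ is a sum of independent centered terms of size $O((nh)^{-1/2})$. Its variance tends to $J$, by continuity of $p$ and $\int K^2=1/2$. The Lindeberg theorem completes the proof.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Applegate, D. and R. Kannan (1991): ``Sampling and integration of near log-concave functions,'' \emph{STOC}.
\item Awasthi, P., M.-F. Balcan and P. M. Long (2017): ``The power of localization for efficiently learning linear separators with noise,'' \emph{Journal of the ACM}, 63.
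\item Azoury, K. S. and M. K. Warmuth (2001): ``Relative loss bounds for on-line density estimation with the exponential family of distributions,'' \emph{Machine Learning}, 43.
\item ``Binary identification of FIR systems under nonstationary noise with unknown distributions'' (2026), arXiv:2612.39257.
\item Borell, C. (1974): ``Convex measures on locally convex spaces,'' \emph{Arkiv f\"or Matematik}, 12.
\item Chang, Y., J. Y. Park and G. Yan (2026): ``Using SVM to estimate and predict binary choice models,'' arXiv:2601.22659.
\item Chen, X., W. Jing, W. Liu and Y. Zhang (2024): ``Distributed estimation and inference for semiparametric binary response models,'' \emph{Annals of Statistics}, 52.
\item Collobert, R., F. Sinz, J. Weston and L. Bottou (2006): ``Trading convexity for scalability,'' \emph{ICML}.
\item Diakonikolas, I., T. Gouleakis and C. Tzamos (2019): ``Distribution-independent PAC learning of halfspaces with Massart noise,'' \emph{NeurIPS}.
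\item Diakonikolas, I., D. M. Kane, V. Kontonis, C. Tzamos and N. Zarifis (2022): ``Learning general halfspaces with general Massart noise under the Gaussian distribution,'' \emph{STOC}.
\item Diakonikolas, I., D. M. Kane, P. Manurangsi and L. Ren (2022): ``Cryptographic hardness of learning halfspaces with Massart noise,'' \emph{NeurIPS}.
\item Diakonikolas, I., V. Kontonis, C. Tzamos and N. Zarifis (2020): ``Learning halfspaces with Massart noise under structured distributions,'' \emph{COLT}.
\item Feng, H., Y. Ning and J. Zhao (2022): ``Nonregular and minimax estimation of individualized thresholds in high dimension with binary responses,'' \emph{Annals of Statistics}, 50.
\item Florios, K. and S. Skouras (2008): ``Exact computation of max weighted score estimators,'' \emph{Journal of Econometrics}, 146.
\item Forster, J. and M. K. Warmuth (2002): ``Relative expected instantaneous loss bounds,'' \emph{Journal of Computer and System Sciences}, 64.
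\item H\"ardle, W. and R. Nixdorf (1987): ``Nonparametric sequential estimation of zeros and extrema of regression functions,'' \emph{IEEE Transactions on Information Theory}, 33.
\item Horowitz, J. L. (1992): ``A smoothed maximum score estimator for the binary response model,'' \emph{Econometrica}, 60.
\item Horowitz, J. L. (1993): ``Optimal rates of convergence of parameter estimators in the binary response model with weak distributional assumptions,'' \emph{Econometric Theory}, 9.
\item Johnson, D. S. and F. P. Preparata (1978): ``The densest hemisphere problem,'' \emph{Theoretical Computer Science}, 6.
\item Kim, J. and D. Pollard (1990): ``Cube root asymptotics,'' \emph{Annals of Statistics}, 18.
\item Lewbel, A. (2000): ``Semiparametric qualitative response model estimation with unknown heteroscedasticity or instrumental variables,'' \emph{Journal of Econometrics}, 97.
\item Liu, N., Y. Liu, Y. Sasaki and Y. Wan (2026): ``Root-$n$ asymptotically normal maximum score estimation,'' arXiv:2604.13399.
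\item Lov\'asz, L. and S. Vempala (2007): ``The geometry of logconcave functions and sampling algorithms,'' \emph{Random Structures and Algorithms}, 30.
\item Manski, C. F. (1975): ``Maximum score estimation of the stochastic utility model of choice,'' \emph{Journal of Econometrics}, 3.
\item Manski, C. F. (1985): ``Semiparametric analysis of discrete response: Asymptotic properties of the maximum score estimator,'' \emph{Journal of Econometrics}, 27.
\item Mukherjee, D., M. Banerjee and Y. Ritov (2021): ``Optimal linear discriminators for the discrete choice model in growing dimensions,'' \emph{Annals of Statistics}, 49.
\item Paes Leme, R., C. Podimata and J. Schneider (2022): ``Corruption-robust contextual search through density updates,'' \emph{COLT}.
\item Ruud, P. A. (1983): ``Sufficient conditions for the consistency of maximum likelihood estimation despite misspecification of distribution in multinomial discrete choice models,'' \emph{Econometrica}, 51.
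\item Shen, X., G. C. Tseng, X. Zhang and W. H. Wong (2003): ``On $\psi$-learning,'' \emph{Journal of the American Statistical Association}, 98.
\item Tsybakov, A. B. (2009): \emph{Introduction to Nonparametric Estimation}, Springer.
\item van der Vaart, A. W. and J. A. Wellner (1996): \emph{Weak Convergence and Empirical Processes}, Springer.
\item Vovk, V. (2001): ``Competitive on-line statistics,'' \emph{International Statistical Review}, 69.
\item Wu, Y. and Y. Liu (2007): ``Robust truncated hinge loss support vector machines,'' \emph{Journal of the American Statistical Association}, 102.
\item Zhang, C. and Y. Li (2021): ``Improved algorithms for efficient active learning halfspaces with Massart and Tsybakov noise,'' \emph{COLT}.
\end{list}

\end{document}
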